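\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear]{natbib}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}
\newcommand{\RSS}{\mathrm{RSS}}

\begin{document}

\title{\large ON THE VALUE OF DIAGNOSTICS FOR CLUSTERED INFERENCE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Placebo simulations and pre-tests are often used to decide whether to cluster. We ask whether any such use of the data can shorten a valid confidence interval when errors are in fact independent. In a Gaussian experiment with equal groups it cannot: the group-level $t$-interval is optimal among all procedures. With unequal groups, group-specific controls, and unrestricted within-group dependence, we construct a weighted interval that ignores all within-group diagnostics and is exactly optimal in finite samples. The result holds at every level below $0.083$ when groups are nearly balanced or individually small, and in every design at small enough levels. With four or more groups, we give a necessary and sufficient condition for diagnostics to have no value, and show that the threshold $0.083$ is sharp.
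\end{abstract}

\section{Introduction}

Researchers with few clusters face an expensive choice. Inference that allows for dependence within clusters can produce much wider intervals than inference that ignores it. It is therefore common to let the data decide. The available tools include tests for the level of clustering \citep{IM16,MNW}, placebo regressions \citep{BDM,CK}, and simulations targeted at the application \citep{MacKinnon}. The practice goes back at least to the pooling of error terms in the analysis of variance \citep{Bancroft}.

\citet{Ferman} studies design-based simulations in this role. He shows that a residual-based assessment recovers the size of the robust test when there are many groups. With few groups, where the answer matters most, his simulations show that it often misses relevant dependence. This leaves the central question open. The failure could belong to this particular assessment. A better diagnostic, combined with critical values that account for the selection step, might keep coverage and still recover part of the cost of clustering.

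This paper answers that question by optimizing over all procedures. We require coverage over a class of dependence structures and measure expected length under independence, which is the case a diagnostic is meant to exploit. In the Gaussian group-assignment model with homogeneous effects, none of the cost can be recovered. The $t$-interval computed from group means is optimal for every number of groups and every level. It remains optimal under a prior bound on the design effect if and only if that bound is at least $1+t_\nu^2/\nu$, where $t_\nu$ is the Student critical value.

Our main result concerns groups of unequal size, each with its own controls and its own unknown covariance matrix. There is now one relevant nuisance parameter per group. We show that a single covariance matrix can nevertheless be least favorable, and that the optimal interval then inverts a weighted version of the null-imposed cluster-robust test. This happens at every level below $2\Phi(-\sqrt3)\approx0.083$ for designs within a fixed distance of balance, where the distance does not depend on the number of groups. It also happens in every design at small enough levels. Conversely, with at least four groups, diagnostics improve on every group-level procedure whenever no such matrix exists. This is the case for many equal groups at any level above the threshold.

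The closest earlier result is due to \citet{BS}, who prove that the unweighted $t$-test is conservative under unequal variances. \citet{IM10} build cluster-robust inference on it, and note that the test is best among scale-invariant tests when variances are equal. Scale invariance excludes the comparisons of between- and within-group variation on which diagnostics rely. We remove this restriction and obtain the optimum for unequal groups, which requires a weighted form of the Bakirov--Sz\'ekely inequality. \citet{KS} show that the long-run variance cannot be consistently estimated when a cluster is large. For spatial data, \citet{MW} compute numerical bounds on expected length, and observe that these limit what can be learned about the dependence. \citet{EMW} give a general numerical method for such bounds. Exact results for other problems include \citet{Dou} on time series with bounded persistence and \citet{AK} on adaptation to smoothness. Our lower bound uses the classical ideas of \citet{LS} and \citet{Pratt}. The main work lies in showing that it is attained.

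Section~\ref{sec:bound} derives the bound for an arbitrary regression. Section~\ref{sec:equal} applies it to the group-assignment model, and Section~\ref{sec:unequal} treats unequal groups. Section~\ref{sec:conclusion} concludes.

\section{A bound from a single dependence structure}\label{sec:bound}

We begin with a researcher who is concerned about only one form of dependence. Let
\[
\mathbf Y=\mathbf x\beta+\mathbf Z\delta+\boldsymbol\epsilon,\qquad \boldsymbol\epsilon\sim N(0,\Sigma),
\]
where $[\mathbf x,\mathbf Z]$ is fixed and has full column rank. Independence corresponds to $\Sigma=I$. We let the researcher know that the individual-level variance is one, which can only help a diagnostic.

A confidence set $C$ is described by a jointly measurable function $\psi(b,\mathbf Y)\in[0,1]$, the probability that $C$ contains $b$ given the data. This includes every pre-test, bootstrap, and simulation-based rule. We say that $C$ \emph{covers at $\Sigma$} if $\mathbb E_{\beta,\delta,\Sigma}\,\psi(\beta,\mathbf Y)\ge1-\alpha$ for all $(\beta,\delta)$, where $0<\alpha<1$. Its length under independence is
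\[
L(C)=\sup_{\beta,\delta}\ \mathbb E_{\beta,\delta,I}\int\psi(b,\mathbf Y)\,db.
\]
The supremum prevents gains from guessing the coefficients. It plays no role for rules that add a residual-based margin to the OLS estimate.

Let $\RSS$ be the OLS residual sum of squares, and let
\[
\RSS_\Sigma(b)=\min_\delta\,(\mathbf Y-\mathbf xb-\mathbf Z\delta)'\Sigma^{-1}(\mathbf Y-\mathbf xb-\mathbf Z\delta).
\]
For $\Sigma\succeq I$ and $\kappa\ge0$, the set $C_{\Sigma,\kappa}=\{b:\RSS_\Sigma(b)\le\RSS+\kappa\}$ is a bounded interval centered at the GLS estimator.

\begin{proposition}\label{prop:bound}
Suppose the coverage of $C_{\Sigma,\kappa}$ at $\Sigma$ equals $1-\alpha$. Then every $C$ that covers at $\Sigma$ satisfies $L(C)\ge L(C_{\Sigma,\kappa})$.
\end{proposition}

The proof is in Appendix~\ref{app:bound}. The bound applies to any design, including shift-share regressions with overlapping shares. It is attained over a class of covariance matrices containing $\Sigma$ whenever $C_{\Sigma,\kappa}$ has its lowest coverage in that class at $\Sigma$ itself.

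One case will be used repeatedly. Let $M$ be the projection orthogonal to $\mathbf Z$, and let $\widetilde{\mathbf x}=M\mathbf x$. Let $P$ be an orthogonal projection that commutes with $M$, with $P\widetilde{\mathbf x}=\widetilde{\mathbf x}$ and $\operatorname{rank}(PM)=\nu+1\ge2$. Write $\widehat\beta$ and $\widehat{\boldsymbol\epsilon}$ for the OLS estimator and residuals, $s_0=1/\|\widetilde{\mathbf x}\|$, and $S^2=\|P\widehat{\boldsymbol\epsilon}\|^2/\nu$. For $\Sigma=I+(d-1)P$,
\begin{equation}\label{eq:projection}
\RSS_\Sigma(b)-\RSS=\frac1d\left[\frac{(\widehat\beta-b)^2}{s_0^2}-(d-1)\nu S^2\right].
\end{equation}
Under this $\Sigma$, $(\widehat\beta-\beta)^2/s_0^2\sim d\chi^2_1$ and $\nu S^2\sim d\chi^2_\nu$ are independent. Let $t_\nu$ be the two-sided level-$\alpha$ Student critical value, and define
\[
d^*=1+t_\nu^2/\nu,\qquad L_\nu=2t_\nu\,\mathbb E\sqrt{\chi^2_\nu/\nu}.
\]
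At $d=d^*$, the set $C_{\Sigma,0}$ is the interval $\widehat\beta\pm t_\nu s_0S$. Therefore,
\begin{equation}\label{eq:student}
C\text{ covers at }I+(d^*-1)P\quad\Longrightarrow\quad L(C)\ge s_0L_\nu.
\end{equation}

\section{Diagnostics in the group-assignment model}\label{sec:equal}

\subsection{The shortest valid interval}

Consider the Gaussian model with homogeneous effects used in the simulations of \citet{Ferman}. There are $F\ge4$ groups of size $m$, half of which are treated, and
\[
Y_{fi}=\beta_0+\beta D_f+\omega\xi_f+e_{fi},
\]
where the $\xi_f$ and $e_{fi}$ are independent standard normal variables. We condition on the assignment. Averaging over a random assignment changes nothing, since after relabeling the groups it is only an auxiliary randomization.

The covariance matrix is $I+(d-1)P$, where $P$ takes group means and $d=1+m\omega^2$ is the design effect. Here $\nu=F-2$, and $s_0S$ is the cluster-robust standard error with a degrees-of-freedom correction. Thus $C_t=[\widehat\beta\pm t_\nu s_0S]$ is the group-means interval advocated by \citet{DL}. Suppose coverage is required for all $1\le d\le\bar d$, where $\bar d$ may be infinite.

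\begin{proposition}\label{prop:equal}
In the model described above, the following statements hold for every $\alpha\in(0,1)$.
\begin{enumerate}
\item[(a)] If $\bar d\ge d^*$, then $C_t$ minimizes $L$.
\item[(b)] If $\bar d<d^*$, then $L$ is minimized by $\widehat\beta\pm s_0\{\kappa_0+(\bar d-1)\nu S^2\}^{1/2}$, where $\kappa_0>0$ gives coverage $1-\alpha$ at $\bar d$. The minimum is strictly below $L(C_t)$.
\item[(c)] Take any test of $\beta=0$ with level $\alpha$ for $1\le d\le d^*$, and any $\tau>0$. At some value of the overall mean $\beta_0+\beta/2$, its power under independence, averaged over $\beta\sim N(0,\tau^2)$, is at most that of the $t$-test.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{app:equal}. Since the level is arbitrary, part (a) also applies to rules that tolerate some distortion. If a rule that switches between robust and clustered inference has worst-case size $10\%$ over $\omega$, it is no shorter than the clustered $90\%$ interval, even when errors are independent.

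\subsection{Interpretation}

Table~\ref{tab:cost} evaluates the result for the group counts in \citet{Ferman}. With four groups, every valid interval is on average almost twice as long as the one we would report if independence were known. His simulations with dependence use $\omega=0.15$. With eight or more groups, requiring coverage only up to this value already imposes the full cost of clustering.

\begin{table}[ht]
\centering
\caption{\textbf{The cost of not knowing whether to cluster}}\label{tab:cost}
\begin{tabular}{ccccc}
\toprule
$F$ & $t_\nu$ & $d^*$ & $\omega$ at $d^*$ & Minimal relative length\\
\midrule
4 & 4.303 & 10.26 & 0.430 & 1.95\\
8 & 2.447 & 2.00 & 0.141 & 1.20\\
16 & 2.145 & 1.33 & 0.081 & 1.07\\
100 & 1.984 & 1.04 & 0.028 & 1.01\\
\bottomrule
\end{tabular}
\par\smallskip
{\footnotesize Notes: $\alpha=0.05$ and $m=50$. The last column is $L_\nu/(2z_{0.975})$.}
\end{table}

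\begin{remark}[Connection to DiD]
Consider a two-way fixed-effects model with a common treatment date and Gaussian error histories that are iid across groups. Let $P$ project each history on the demeaned post-treatment indicator. Then $\nu=F-2$, and $\widehat\beta\pm t_\nu s_0S$ is the two-sample interval for pre-post differences, which is exact for every serial covariance matrix. By \eqref{eq:student}, collapsing the panel as in \citet{BDM} is optimal among all procedures that are robust to unrestricted serial dependence.
\end{remark}

\begin{remark}[Pre-treatment outcomes]
Suppose we also observe $T-1$ earlier periods, each with its own intercept and an independent copy of the errors. The same argument gives an optimal $t$-interval with $\nu=T(F-1)-1$. The best use of these outcomes is to pool them into the variance estimator.
\end{remark}

\begin{remark}[Heterogeneous effects]
Allowing iid Gaussian group-level effects enlarges the class, so the bound $s_0L_{F-2}$ remains in force. Pairing treated and control groups gives an exact interval of length $s_0L_{F/2-1}$. The optimum in that model lies between these two values.
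\end{remark}

\section{Unequal groups and unrestricted dependence}\label{sec:unequal}

\subsection{A model with group-level estimators}

Consider now $F\ge2$ independent groups with
\[
\mathbf Y_f=\mathbf x_f\beta+\mathbf Z_f\delta_f+\boldsymbol\epsilon_f,\qquad \boldsymbol\epsilon_f\sim N(0,\Sigma_f),\qquad \Sigma_f\succeq I.
\]
The errors are individual noise plus a component with an arbitrary, group-specific covariance matrix. We call $C$ \emph{valid} if it covers at all such $(\Sigma_1,\ldots,\Sigma_F)$, and write $L^*$ for the infimum of $L$ over valid sets. This is the setting of \citet{IM10}. It includes multi-site experiments, and paired or stratified cluster experiments with $f$ indexing strata. Mean-zero Gaussian variation in effects across groups is part of $\Sigma_f$.

Let $\widetilde{\mathbf x}_f\ne0$ be the residual of $\mathbf x_f$ on $\mathbf Z_f$. Put $w_f=\|\widetilde{\mathbf x}_f\|^2$, and scale the regressor so that $\sum_fw_f=1$. The group OLS estimators $\widehat\beta_f$ are independent $N(\beta,v_f)$, where $v_f\ge1/w_f$ is otherwise unrestricted. Under independence, $v_f=1/w_f$.

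A procedure is \emph{group-level} if $\psi(b,\mathbf Y)=\varphi(\widehat\beta_1-b,\ldots,\widehat\beta_F-b)$ for a function $\varphi$ that is invariant to positive rescaling. Such a procedure never compares the dispersion across groups with the noise within them. Diagnostics have no value when a valid group-level procedure attains $L^*$.

The leading example is the usual one-sample $t$-interval computed from the $\widehat\beta_f$, which we denote by $C_{\mathrm{IM}}$. Let $\alpha^*=2\Phi(-\sqrt3)=0.0832\ldots$. We use the following theorem of \citet{BS}, also stated as Theorem~1 in \citet{IM10}: \emph{for $\alpha\le\alpha^*$ and $F\ge2$, the two-sided level-$\alpha$ $t$-test applied to $F$ independent mean-zero normal variables with arbitrary variances rejects with probability at most $\alpha$.}

\subsection{When do diagnostics have value?}

For a vector $r$ with $0<r_f<1/w_f$, let $U_f(b)=w_f(\widehat\beta_f-b)$ and define
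\[
C_r=\Big\{b:\Big(\sum_fU_f(b)\Big)^2\le\sum_fr_fU_f(b)^2\Big\}.
\]
When all $r_f$ are equal, this inverts the cluster-robust test with the null imposed. Otherwise, each group receives its own squared critical value. Let $\widetilde w_f=w_f(1-r_fw_f)$, and let $\widetilde\beta$ be the $\widetilde w$-weighted mean of the $\widehat\beta_f$. Then $C_r$ has endpoints
\[
\widetilde\beta\pm\left[\frac{\sum_fw_f(\widehat\beta_f-\widehat\beta)^2-\sum_f\widetilde w_f(\widehat\beta_f-\widetilde\beta)^2}{\sum_f\widetilde w_f}\right]^{1/2}.
\]

To describe its coverage, let $\mathcal P(r)$ be the set of probability vectors $p$ with $r_fp_f<1$ for all $f$. For $p\in\mathcal P(r)$, put $c_f=r_fp_f/(1-r_fp_f)$ and
\begin{equation}\label{eq:R}
H(y)=\prod_f(1+yc_f)\sum_f\frac{p_f}{1+yc_f},\qquad
R(p;r)=\int_1^\infty H(y)^{-1/2}\mu(dy),
\end{equation}
where $\mu(dy)=dy/(\pi y\sqrt{y-1})$ is a probability measure. Lemma~\ref{lem:formula} shows that $p$ indexes the unknown variances and that $R(p;r)$ is the non-coverage probability. The key condition is that the worst case occurs at the design weights:
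\begin{equation}\label{eq:criterion}
R(w;r)=\max_{p\in\mathcal P(r)}R(p;r)=\alpha.
\end{equation}

\begin{proposition}\label{prop:criterion}
Consider the model of this section.
\begin{enumerate}
\item[(a)] If $r$ satisfies \eqref{eq:criterion}, then $C_r$ has coverage at least $1-\alpha$ for all $v_1,\ldots,v_F>0$, and $L(C_r)=L^*$.
\item[(b)] If $F\ge4$, at most one $r$ satisfies \eqref{eq:criterion}. If none does, every valid group-level procedure has $L(C)>L^*$.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{app:criterion}. A question about all possible procedures thus reduces to a condition on a one-dimensional integral that involves no outcome data. The first-order conditions and the level in \eqref{eq:criterion} give $F$ equations for $r$. The difficult part is to show that a solution exists at which $w$ is a global maximum.

\subsection{Exact optimality}

The following proposition is our main result.

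\begin{proposition}\label{prop:main}
In each of the following cases there is an $r$ satisfying \eqref{eq:criterion}, so that $C_r$ is valid and no valid procedure is shorter under independence.
\begin{enumerate}
\item[(a)] The weights are equal and $\alpha\le\alpha^*$.
\item[(b)] $\alpha<\alpha^*$ and $\sum_f(w_f-1/F)^2\le\eta(\alpha)$, where $\eta(\alpha)>0$ depends only on $\alpha$.
\item[(c)] The weights are arbitrary and $\alpha\le\alpha_0(w)$, where $\alpha_0(w)>0$.
\end{enumerate}
In contrast, if $\alpha>\alpha^*$, the weights are equal, and $F$ is large enough, then no such $r$ exists, and every valid group-level procedure can be strictly improved.
\end{proposition}

The proof is in Appendix~\ref{app:main}. The sum in (b) equals $1/F^*-1/F$, where $F^*=1/\sum_fw_f^2$ is the effective number of clusters of \citet{CSS}, evaluated under independence. Case (b) therefore covers any number of nearly equal groups. It also covers all designs with $F^*\ge1/\eta(\alpha)$, however different the group sizes are. In both situations, validity and optimality are exact.

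We do not have explicit values for $\eta(\alpha)$ and $\alpha_0(w)$, and we do not claim that \eqref{eq:criterion} has a solution for every design at the $5\%$ level. The next result gives explicit bounds that do not rely on that condition.

\begin{proposition}\label{prop:explicit}
Let $\alpha\le\alpha^*$. If $F=2$, then $L(C_{\mathrm{IM}})=L^*$ for all weights. For any $F$, if $\max_fw_f/\min_fw_f\le K$, then
\[
L_{F-1}\le L^*\le L(C_{\mathrm{IM}})\le\frac{1+K}{2\sqrt K}\,L_{F-1}.
\]
\end{proposition}

The proof is in Appendix~\ref{app:explicit}. When group sizes differ by at most a factor of two, no diagnostic can shorten the unweighted $t$-interval by more than $6\%$.

\begin{remark}[Normality]
The lower bounds hold in any model that contains the Gaussian one. By conditioning on the scales, the coverage guarantee in Proposition~\ref{prop:criterion}(a) extends to independent group estimators that are normal scale mixtures. By continuous mapping, it also holds asymptotically for a fixed number of groups whose standardized estimators have independent nondegenerate normal limits.
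\end{remark}

\section{Conclusion}\label{sec:conclusion}

Simulation-based assessments are weakest when there are few groups. Our results show that, in leading cases, this cannot be repaired by designing a better assessment. A procedure that always clusters is already as short as any valid procedure can be when clustering is unnecessary. Shorter intervals then require something else, such as a tight prior bound on the dependence or more periods of data.

With unequal groups, the optimal procedure gives each group its own critical value, and a single condition on the design determines whether diagnostics can improve on all group-level procedures. Two problems remain open. One is to map the designs that satisfy this condition at conventional levels. The other is to find the exact optimum when heterogeneous groups share controls or shares overlap, where we provide only a lower bound.

\appendix
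\section{Appendix: proofs of the main results}

\subsection{Results from Section~\ref{sec:bound}}\label{app:bound}

\begin{proof}[\normalfont\bfseries Proof of Proposition~\ref{prop:bound}]
We first average over the coefficients, as in the Hunt--Stein theorem \citep{LR}. Let $\theta=(\beta,\delta)\in\mathbb R^k$, $\mathbf X=[\mathbf x,\mathbf Z]$, and
\[
\varphi_n(e)=(2n)^{-k}\int_{[-n,n]^k}\psi(\beta,e+\mathbf X\theta)\,d\theta.
\]
Coverage gives $\mathbb E_\Sigma\varphi_n(\boldsymbol\epsilon)\ge1-\alpha$. Shifting the cube shows that $|\varphi_n(e+\mathbf Za)-\varphi_n(e)|\le\|a\|_1/n$. It also shows that $\varphi_n(e+\mathbf xs)$ is within $|s|/n$ of the average of $\psi(\beta-s,e+\mathbf X\theta)$ over the cube. Hence, for every $A>0$,
\[
\int_{-A}^A\mathbb E_I\varphi_n(\boldsymbol\epsilon+\mathbf xs)\,ds\le L(C)+A^2/n.
\]
Let $\varphi$ be a weak-$*$ limit in $L^\infty$ of a subsequence. Then $0\le\varphi\le1$, and letting $n\to\infty$ and then $A\to\infty$ gives
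\[
\mathbb E_\Sigma\varphi(\boldsymbol\epsilon)\ge1-\alpha,\qquad
\int\mathbb E_I\varphi(\boldsymbol\epsilon+\mathbf xs)\,ds\le L(C).
\]
For each $a$, $\varphi(e+\mathbf Za)=\varphi(e)$ almost everywhere. By Fubini's theorem, we may regard $\varphi$ as a function of $u=O'e$, where the columns of $O$ are an orthonormal basis of the space orthogonal to $\mathbf Z$. The two inequalities become $\int\varphi k_\Sigma\ge1-\alpha$ and $\int\varphi k_0\le L(C)$, with
\[
k_\Sigma(u)\propto\exp\{-u'(O'\Sigma O)^{-1}u/2\},\qquad
k_0(u)\propto\exp\{-\min_s\|u-O'\mathbf xs\|^2/2\}.
\]
At $u=O'(\mathbf Y-\mathbf xb)$, the two quadratic forms equal $\RSS_\Sigma(b)$ and $\RSS$. So $C_{\Sigma,\kappa}$ has acceptance function $\varphi^*=\mathbf 1\{k_0\le\lambda k_\Sigma\}$ for some $\lambda>0$, and its length is $\int\varphi^*k_0$. Since $(\varphi-\varphi^*)(k_0-\lambda k_\Sigma)\ge0$,
\begin{equation}\label{eq:NP}
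\int\varphi k_0-\int\varphi^*k_0\ge\lambda\int(\varphi-\varphi^*)k_\Sigma\ge0.
\end{equation}
The first inequality is strict unless $\varphi=\varphi^*$ almost everywhere on $\{k_0\ne\lambda k_\Sigma\}$.
\end{proof}

\subsection{Results from Section~\ref{sec:equal}}\label{app:equal}

\begin{proof}[\normalfont\bfseries Proof of Proposition~\ref{prop:equal}]
Part (a) follows from \eqref{eq:student}, because $C_t$ has exact coverage for every $d$.

For (b), the coverage at $d$ is $\Pr\{\chi_1^2\le\kappa_0/d+(\bar d-1)\chi^2_\nu\}$, with independent chi-squared variables. It is below $1-\alpha$ at $\kappa_0=0$, so the required $\kappa_0>0$ exists. It decreases in $d$, so the interval covers on $[1,\bar d]$. By \eqref{eq:projection}, the interval is $C_{\Sigma,\kappa_0/\bar d}$ with $\Sigma=I+(\bar d-1)P$, and Proposition~\ref{prop:bound} gives optimality. Its acceptance region differs from that of $C_t$ on an open set, so \eqref{eq:NP} is strict for $C_t$.

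For (c), let $q=1/(1+\tau^2/s_0^2)$ and $d=(\nu+t_\nu^2)/(\nu+qt_\nu^2)\in(1,d^*)$. Take as null distribution this $d$, with $\beta=0$ and overall mean zero. Take as alternative independent errors, with $\beta\sim N(0,\tau^2)$ and an independent $N(0,(d-1)/(Fm))$ overall mean. Under both, the grand mean, the within-group deviations, $\widehat\beta$, and the between-group residuals are independent. The first two have the same distribution under both. Twice the log likelihood ratio is therefore a constant plus
\[
\Big(\frac1d-q\Big)\frac{\widehat\beta^2}{s_0^2}-\Big(1-\frac1d\Big)\nu S^2
=\frac{\nu(1-q)}{\nu+t_\nu^2}\left(\frac{\widehat\beta^2}{s_0^2}-t_\nu^2S^2\right).
\]
The $t$-test is thus the Neyman--Pearson test. Its power does not depend on the overall mean, which proves the claim.
\end{proof}

\subsection{Results from Section~\ref{sec:unequal}}

\subsubsection{The optimality criterion}\label{app:criterion}

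For equal $r_f$, a representation of the following type is the starting point of \citet{BS}.

\begin{lemma}\label{lem:formula}
Let $r_f>0$ and $\sum_f1/r_f>1$. Every vector of positive variances is proportional to $a_f=p_f/(1-r_fp_f)$ for some $p\in\mathcal P(r)$. For any $p\in\mathcal P(r)$ and independent $U_f\sim N(0,a_f)$,
\[
\Pr\Big\{\Big(\sum_fU_f\Big)^2>\sum_fr_fU_f^2\Big\}=R(p;r).
\]
\end{lemma}

\begin{proof}
Multiplying the variances by a factor that runs from $0$ to $\infty$ moves $\sum_fa_f/(1+r_fa_f)$ from $0$ to $\sum_f1/r_f$. Choose the factor that makes the sum one, and let $p_f$ be its terms.

In standardized variables, the quadratic form has matrix $A=\sqrt a\sqrt a\,'-\operatorname{diag}(c)$. Since $a_f=p_f(1+c_f)$,
\[
\det(I-yA)=\prod_f(1+yc_f)\Big(1-\sum_f\frac{ya_f}{1+yc_f}\Big)=(1-y)H(y).
\]
So $1$ is an eigenvalue of $A$. As $A$ has at most one positive eigenvalue, the others are $-\lambda_i\le0$, and $H(y)=\prod_i(1+y\lambda_i)$. The probability is $\Pr(\zeta_0^2>\sum_i\lambda_i\zeta_i^2)$ for independent standard normal $\zeta_i$. The formula of \citet{Craig}, with $y=1/\sin^2\theta$, reads $\Pr(\zeta_0^2>s)=\int e^{-sy/2}\mu(dy)$. Taking expectations over the other $\zeta_i$ gives \eqref{eq:R}.
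\end{proof}

\begin{proof}[\normalfont\bfseries Proof of Proposition~\ref{prop:criterion}(a)]
Coverage follows from Lemma~\ref{lem:formula} and scale invariance. For optimality, evaluate $c_f$ at $p=w$ and set $\Sigma_f=I+c_f\widetilde{\mathbf x}_f\widetilde{\mathbf x}_f'/w_f$. If $W$ is the total residual sum of squares of the $F$ separate regressions, then
\begin{align*}
\RSS_\Sigma(b)&=W+\sum_fw_f(1-r_fw_f)(\widehat\beta_f-b)^2,\\
\RSS&=W+\sum_fw_f(\widehat\beta_f-b)^2-\Big(\sum_fU_f(b)\Big)^2.
\end{align*}
Hence $C_r=C_{\Sigma,0}$. Under this $\Sigma$, $\operatorname{Var}U_f(\beta)=w_f/(1-r_fw_f)$, so the non-coverage probability is $R(w;r)=\alpha$. Proposition~\ref{prop:bound} applies.
\end{proof}

\begin{proof}[\normalfont\bfseries Proof of Proposition~\ref{prop:criterion}(b)]
Suppose a valid group-level procedure with acceptance function $\varphi$ attains $L^*$. We show that \eqref{eq:criterion} has exactly one solution. Together with part (a), this proves both statements.

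Let $\mathcal V=\prod_f[1/w_f,\infty)$, let $k_v$ be the $N(0,\operatorname{diag}v)$ density, and let $k_0(e)=\int k_{1/w}(e-s\mathbf 1)\,ds$. Every function $\phi:\mathbb R^F\to[0,1]$ with $\int\phi k_v\ge1-\alpha$ on $\mathcal V$ defines a valid set of length $\int\phi k_0$. So $\varphi$ minimizes $\int\phi k_0$ under these constraints, with value $L^*$.

\emph{Step 1: a least favorable measure.} By weak-$*$ compactness, $L^*$ is the supremum of the values obtained by imposing finitely many constraints. Each finite problem is strictly feasible at the indicator of a large ball, so it has Lagrange multipliers. For a finite measure $\Lambda$ on $\mathcal V$, write $|\Lambda|$ for its mass and $k_\Lambda=\int k_v\,\Lambda(dv)$. We obtain finitely supported $\Lambda_n$ with
\[
0\le\int\min(k_0,k_{\Lambda_n})-\alpha|\Lambda_n|\longrightarrow L^*.
\]
Let $\phi_0$ correspond to $C_{\mathrm{IM}}$ at level $\min(\alpha/2,\alpha^*)$. The displayed quantity is at most $\int\phi_0k_0-\alpha|\Lambda_n|/2$, so the masses are bounded. Pass to a vague limit $\Lambda$. Since $k_v(e)\to0$ as $v\to\infty$ in $\mathcal V$, we have $k_{\Lambda_n}\to k_\Lambda$ pointwise.

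Also $k_{\Lambda_n}(e)\le K\prod_f|e_f|^{-1}$ for a constant $K$, and the minimum of this bound and $k_0$ is integrable. To see this, write $e=s\mathbf 1+e^\circ$ with $w'e^\circ=0$, so that $k_0$ is a Gaussian function of $e^\circ$ alone. It is integrable on $|s|\le2\|e^\circ\|_\infty+1$. Elsewhere the minimum is at most $\{Kk_0(2/|s|)^F\}^{1/2}$, which is integrable there. Dominated convergence and the constraints now give
\[
L^*\ge\int\varphi k_0+\int(1-\varphi)k_\Lambda-\alpha|\Lambda|
\ge\int\min(k_0,k_\Lambda)-\alpha|\Lambda|\ge L^*.
\]
So all inequalities are equalities, and the constraint binds for $\Lambda$-almost every $v$. The function $G=k_\Lambda-k_0$ is real analytic. It is negative somewhere, because $\int k_0=\infty$. Its zero set is therefore null, and $\varphi=\mathbf 1\{G>0\}$ almost everywhere. In particular, $G$ is positive somewhere.

\emph{Step 2: the measure is a point mass.} Let $E$ be the intersection of the closures of $\{G>0\}$ and $\{G<0\}$. These closures cover $\mathbb R^F$, so $E$ meets every segment joining the two open sets. Scale invariance of $\varphi$ and continuity give $G(e)G(se)\ge0$ for all $e$ and $s>0$. Hence $G(se)=0$ for $e\in E$ and $s>0$. Now
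\[
\frac{k_\Lambda(se)}{k_0(se)}=\int e^{-s^2Q_v(e)/2}\,\widetilde\Lambda(dv),\qquad
Q_v(e)=(w'e)^2-\sum_f(w_f-1/v_f)e_f^2,
\]
where $\widetilde\Lambda$ is a finite measure equivalent to $\Lambda$. For $e\in E$ this ratio is identically one. Letting $s\to0$ gives $|\widetilde\Lambda|=1$. Differentiating twice in $s^2$ gives $Q_v(e)=0$ for every $v$ in the support.

Two different forms $Q_v$ and $Q_{v'}$ cannot both vanish on $E$. Indeed, their difference is a nonzero diagonal form while $Q_v$ is not diagonal, so a common factor would be linear. A linear factor of a diagonal form involves at most two variables. Since $F\ge4$, $Q_v$ would then lack the cross term in two other variables, whereas all its cross terms are nonzero. The forms are thus coprime, and their common zero set has dimension at most $F-2$. Such a set cannot meet every line in an open family of parallel lines, as $E$ does. Hence $\Lambda$ is concentrated at one point $v$, and $\varphi=\mathbf 1\{Q_v<0\}$ almost everywhere.

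\emph{Step 3: conclusion.} Put $r_f=(w_f-1/v_f)/w_f^2\in[0,1/w_f)$. If $r_f=0$, coverage would tend to zero as the variance of group $f$ grows. So $r_f>0$, and the procedure is $C_r$. Validity, Lemma~\ref{lem:formula}, and continuity give $R(p;r)\le\alpha$ on $\mathcal P(r)$. The binding constraint at $v$ gives $R(w;r)=\alpha$.

If $r'$ also satisfies \eqref{eq:criterion}, then $C_{r'}$ attains $L^*$ by part (a). Step 1, with the same $\Lambda$, shows that its acceptance function is $\mathbf 1\{G>0\}$ almost everywhere. Its quadratic form then vanishes on $E$, and Step 2 gives $r'=r$.
\end{proof}

\subsubsection{Existence of the optimal weights}\label{app:main}

For real $j>1$ and $0<s<j$, define
\[
R_j(s)=\int\Big(1+\frac{sy}{j-s}\Big)^{-(j-1)/2}\mu(dy),\qquad
R_\infty(s)=\int e^{-sy/2}\mu(dy)=\Pr(\chi_1^2>s).
\]
By Craig's formula, $R_j(s)$ is the probability that $j$ times a $\operatorname{Beta}(\frac12,\frac{j-1}2)$ variable exceeds $s$. We set $R_j(j)=0$. The first lemma will control variance configurations in which some group is important.

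\begin{lemma}\label{lem:global}
(a) If all $r_f>1$, then $R(p;r)\le\prod_{f:p_f>0}R_{1/p_f}(r_f)^{p_f}$ on $\mathcal P(r)$.

(b) If $3\le s\le j<\infty$, then $R_j(s)<R_\infty(s)$.
\end{lemma}

\begin{proof}
For any $r$, the arithmetic--geometric mean inequality gives
\begin{equation}\label{eq:amgm}
H(y)\ge\prod_f(1+yc_f)^{1-p_f}=\prod_{f:p_f>0}\big[(1+yc_f)^{1/p_f-1}\big]^{p_f}.
\end{equation}
Since $c_f=r_f/(1/p_f-r_f)$, H\"older's inequality proves (a).

For (b), assume $s<j$ and let $\gamma=s/\{2(j-s)\}$. In the variable $a=1/y$, $\mu$ has density $1/(\pi\sqrt{a(1-a)})$ on $(0,1)$, and the integrand of $R_j$ is $(1+2\gamma/a)^{-(j-1)/2}$. In the integral for $R_\infty$, discard the values below $\gamma/(1+\gamma)$ and write the others as $(a+\gamma)/(1+\gamma)$. This gives
\[
R_\infty(s)>\int_0^1\Big(1+\frac\gamma a\Big)^{-1/2}\exp\Big\{-\frac{s(1+\gamma)}{2(a+\gamma)}\Big\}\frac{da}{\pi\sqrt{a(1-a)}}.
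\]
Put $q=\gamma/(a+\gamma)$. Twice the log ratio of this integrand to that of $R_j$ equals
\begin{align*}
&(j-1)\log(1+q)-(j-2)\log(1-q)-(2j-s)q\\
&\qquad=(s-3)q+\sum_{i\ge1}q^{2i}\left[\frac{(2j-3)q}{2i+1}-\frac1{2i}\right].
\end{align*}
As $a<1$, we have $q>s/(2j-s)\ge3/(2j-3)$. Every bracket is therefore positive.
\end{proof}

The second lemma treats configurations in which all groups are small. Its estimates are uniform in $F$, and part (c) is the source of the threshold $\alpha^*$.

\begin{lemma}\label{lem:local}
Fix $\rho>0$. There are positive constants $\varepsilon_0,K,K_0$, depending only on $\rho$, with the following properties. Let $p$ be a probability vector, with $\max_fp_f\le\varepsilon$ and $\max_f|r_f-\rho|\le\varepsilon\le\varepsilon_0$. Let $h$ be a unit vector with $\sum_fh_f=0$, and let primes denote derivatives in $p$ along $h$. Then, with $o(1)\to0$ uniformly as $\varepsilon\to0$:
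\begin{enumerate}
\item[(a)] $R(p;r)=R_\infty(\rho)+o(1)$.
\item[(b)] $R'$ is a negative multiple of $\sum_fh_fr_f\bar A_f(p;r)$, where $\bar A_f$ is continuous in $r$ and $|\bar A_f-1|\le Kp_f$.
\item[(c)] $|R''-K_0(3-\rho)|\le o(1)+K\|r-\lambda\mathbf 1\|^2$ for every real $\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
All implied constants depend only on $\rho$. Write $s=y-1$, $u_f=r_fp_f$, and
\[
\ell=\log H=\sum_f\log\frac{1+su_f}{1-u_f}+\log B,\qquad
B=\sum_f\frac{p_f(1-u_f)}{1+su_f}.
\]
Take $\varepsilon_0\le1/40$ so small that $u_f\le1/2$ and $r_f\ge\rho/2$. Then $1\le1/B\le1+y\max_fc_f=1+O(\varepsilon y)$, and $\ell=\rho y+O(\varepsilon y^2)$. By \eqref{eq:amgm} and concavity of the logarithm,
\[
H(y)\ge\prod_f(1+\rho yp_f/2)^{1/2}\ge(1+\rho y/80)^{20}.
\]
This bound justifies the differentiations under the integral below. It also gives
\[
\int y^kH^{-1/2}d\mu=M_k+o(1),\qquad M_k=\int y^ke^{-\rho y/2}d\mu,\qquad 0\le k\le4.
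\]
The case $k=0$ is (a).

Differentiating with respect to $p_f$ gives
\[
\partial_fB=1-\frac{yu_f(2+su_f)}{(1+su_f)^2},\qquad
\partial_f^2B=-\frac{2yr_f}{(1+su_f)^3}.
\]
Hence $\partial_f\ell=1/B+yr_fA_f$, and so
\begin{equation}\label{eq:gradient}
\ell'=y\sum_fh_fr_fA_f,\qquad
A_f=\frac1{(1+su_f)(1-u_f)}-\frac{p_f(2+su_f)}{(1+su_f)^2B}.
\end{equation}
We have $A_f=1+O(p_fy)$ and $R'=-\frac12\int\ell'H^{-1/2}d\mu$. Part (b) follows by taking $\bar A_f$ to be the mean of $A_f$ under the probability measure proportional to $yH^{-1/2}d\mu$.

For (c), $\|p\|^2\le\varepsilon$ and $\sum_fh_f=0$ imply
\[
|\ell'|\le y\|r-\lambda\mathbf 1\|+O(\sqrt\varepsilon\,y^2),\qquad B'=O(\sqrt\varepsilon\,y).
\]
Moreover,
\begin{align*}
\ell''&=\sum_fh_f^2\left[\frac{r_f^2}{(1-u_f)^2}-\frac{r_f^2s^2}{(1+su_f)^2}-\frac{2yr_f}{(1+su_f)^3B}\right]-\Big(\frac{B'}B\Big)^2\\
&=\rho y\{\rho(2-y)-2\}+O(\varepsilon y^3).
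\end{align*}
Since $y\,\mu(dy)=ds/(\pi\sqrt s)$, we have $M_2=(1+1/\rho)M_1$. Therefore $\int\ell''H^{-1/2}d\mu=\rho M_1(\rho-3)+o(1)$. Substituting in $R''=\int(\ell'^2/4-\ell''/2)H^{-1/2}d\mu$ proves (c), with $K_0=\rho M_1/2$.
\end{proof}

\begin{proof}[\normalfont\bfseries Proof of Proposition~\ref{prop:main}]
Write $\bar w=\mathbf 1/F$ and $\rho_F=Ft_{F-1}^2/(F-1+t_{F-1}^2)$. The $t$-test applied to the $U_f$ rejects exactly when $(\sum_fU_f)^2>\rho_F\sum_fU_f^2$, and $R(\bar w;\rho_F\mathbf 1)=R_F(\rho_F)=\alpha$. Case (a) thus follows from the theorem of \citet{BS}. Steps 1--3 prove (b), Step 4 proves (c), and Step 5 proves the last statement.

\emph{Step 1: small groups.} Fix $\alpha<\alpha^*$, and let $\rho=z_{1-\alpha/2}^2>3$. We show that \eqref{eq:criterion} has a solution whenever $\max_fw_f\le\eta_1$, for some $\eta_1>0$ depending only on $\alpha$.

By Lemma~\ref{lem:local}(c), we can fix $\varepsilon<\min(\varepsilon_0,\rho-3)$ such that $R(\cdot\,;r)$ is concave on the convex set $\mathcal P_\varepsilon$ of probability vectors with $\max_fp_f\le\varepsilon$, provided
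\begin{equation}\label{eq:near}
\max_f|r_f-\rho|\le\varepsilon\quad\text{and}\quad\|r-\lambda\mathbf 1\|^2\le\varepsilon\ \text{ for some }\lambda.
\end{equation}
By Lemma~\ref{lem:global}(b) and compactness,
\[
\theta=\max\{R_j(s)/R_\infty(s):3\le s\le\rho,\ s\le j\le1/\varepsilon\}<1.
\]
Fix $\varepsilon_1\in(0,\varepsilon/2]$ with $\theta^\varepsilon R_\infty(\rho-2\varepsilon_1)<\alpha$. If all $r_f\ge\rho-2\varepsilon_1$, then Lemma~\ref{lem:global} and the monotonicity of $R_j$ in $s$ give
\begin{equation}\label{eq:outside}
R(p;r)\le\theta^\varepsilon R_\infty(\rho-2\varepsilon_1)<\alpha\qquad\text{for }p\in\mathcal P(r)\setminus\mathcal P_\varepsilon.
\end{equation}

We now choose $r$. Consider the compact convex set of $(\lambda,a_1,\ldots,a_F)$ with $|\lambda-\rho|\le\varepsilon_1$ and $|a_f-1|\le Kw_f$, and put $r_f=\lambda/a_f$. For small $\eta_1\le\varepsilon$, we have $r_f-\lambda=O(w_f)$ and $\|r-\lambda\mathbf 1\|^2=O(\eta_1)$. So \eqref{eq:near} and \eqref{eq:outside} hold throughout this set. Map $a_f$ to $\bar A_f(w;r)$, and map $\lambda$ to the point of $[\rho-\varepsilon_1,\rho+\varepsilon_1]$ nearest to $\lambda+R(w;r)-\alpha$. By Lemma~\ref{lem:local}(b), this is a continuous map of the set into itself. Brouwer's theorem gives a fixed point.

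Apply Lemma~\ref{lem:local}(a) at $\rho\pm\varepsilon_1$. For small $\eta_1$, it gives $R(w;r)<\alpha$ when $\lambda$ is the upper endpoint and $R(w;r)>\alpha$ when it is the lower one. The fixed point therefore has an interior $\lambda$, and $R(w;r)=\alpha$. Also $r_f\bar A_f=\lambda$ for all $f$, so $w$ is a stationary point. By concavity it maximizes $R$ on $\mathcal P_\varepsilon$, and by \eqref{eq:outside} it is a global maximizer.

\emph{Step 2: the balanced maximum is unique and nondegenerate.} Fix $F$ and $\alpha<\alpha^*$, and in this step and the next let $\rho=\rho_F>1$. Set $R=0$ on the part of the simplex outside $\mathcal P(r)$. By \eqref{eq:amgm}, this extension is jointly continuous in $(p,r)$ when all $r_f>1$. It is smooth where $0<r_fp_f<1$ for all $f$.

Let $r=\rho\mathbf 1$. We use the pairwise comparison of \citet{BS}, keeping track of strictness. Vary $p_1$ and $p_2$ with their sum and the other coordinates fixed, and let $\tau=1/\{(1-\rho p_1)(1-\rho p_2)\}$. This is strictly increasing in $|p_1-p_2|$. Both $H/\tau$ and $1/\tau$ are affine in $p_1p_2$. Hence $H=H_0+\tau H_1$ for polynomials $H_0,H_1$ in $y$ that do not depend on $\tau$. The coefficient of $y$ in $H$ is
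\[
\sum_fc_f(1-p_f)=1+(1-1/\rho)\sum_fc_f,\qquad\text{with}\quad c_1+c_2=\{2-\rho(p_1+p_2)\}\tau-2.
\]
So $H_1\ne0$, and $R$ is strictly convex in $\tau$. A maximizer cannot then have $0<p_1<p_2$. It must be uniform on some $j$ coordinates, with $\rho<j\le F$ and value $R_j(\rho)$.

Suppose $j<F$ and $R_j(\rho)=R_F(\rho)$. Since $\alpha<\alpha^*$, the theorem of \citet{BS} gives $\Delta=R_F-R_j\ge0$ near $\rho$, so $\Delta'(\rho)=0$. Now $\Delta'=g_j-g_F$, where $g_j(s)\propto s^{-1/2}(1-s/j)^{(j-3)/2}$, and
\[
\frac d{ds}\log\frac{g_j(s)}{g_F(s)}=\frac{(3-s)(F-j)}{2(F-s)(j-s)}.
\]
If $\rho\ge3$, then $\Delta'<0$ on $(\rho,j)$, contradicting $\Delta\ge0$ near $\rho$. If $\rho<3$, then $\Delta'<0$ on $(0,\rho)$, contradicting $\Delta(0)=\Delta(\rho)=0$. Thus $\bar w$ is the unique maximizer.

By symmetry, the Hessian at $\bar w$ on $\mathbf 1^\perp$ is a multiple of the identity. Along $p_{1,2}=1/F\pm h$ we have $\tau=1/\{(1-\rho/F)^2-\rho^2h^2\}$. A strictly convex function that is maximized at its left endpoint has a negative derivative there. The multiple is therefore negative.

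\emph{Step 3: nearly equal groups.} Consider the $F$ equations in $r$ stating that the gradient of $R(\cdot\,;r)$ at $w$ vanishes on $\mathbf 1^\perp$ and that $R(w;r)=\alpha$. They hold at $(\bar w,\rho\mathbf 1)$. By permutation symmetry, their Jacobian in $r$ sends $\mathbf 1$ to $(0,R_F'(\rho))$, with $R_F'(\rho)<0$. It sends $h\in\mathbf 1^\perp$ to $(\gamma h,0)$ for a scalar $\gamma$.

To find $\gamma$, differentiate \eqref{eq:gradient}, which is an exact identity, in $r$ along $h$. At the balanced point, $\ell'=0$ and the derivative of $B$ vanishes. With $u=\rho/F$, we also have $B=(1-u)/(1+su)$. It follows that
\[
\gamma=-\frac12\int y\,\frac{1+su^2-2(1-u)/F}{(1+su)^2(1-u)^2}\,H^{-1/2}d\mu<0.
\]
The implicit function theorem gives a continuous solution $r(w)$ near $\bar w$. By Step 2 and continuity, there is a fixed ball around $\bar w$ such that, for $w$ close enough to $\bar w$, $R(\cdot\,;r(w))$ is concave on the ball and below $\alpha$ outside it. So \eqref{eq:criterion} holds whenever $\|w-\bar w\|\le\eta_F$, for some $\eta_F>0$.

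If $F\ge2/\eta_1$ and $\|w-\bar w\|\le\eta_1/2$, Step 1 applies. Only finitely many $F\ge2$ remain. Taking $\sqrt{\eta(\alpha)}$ to be the minimum of $\eta_1/2$ and the corresponding $\eta_F$ proves (b).

\emph{Step 4: small levels.} Fix $w$. Put $1/r_f=w_f+\sigma\theta_f$, where $0<\sigma<\min_fw_f$ and $\theta$ is a positive probability vector. Then $\mathcal P(r)$ consists of the vectors $p=w+\sigma(\theta-\vartheta)$ with $\vartheta$ a positive probability vector, and $c_f=p_f/(\sigma\vartheta_f)$. Hence
\[
H(y)=\frac{(y/\sigma)^{F-1}J}{\prod_f\vartheta_f},\qquad
J=\sum_f\vartheta_fp_f\prod_{g\ne f}(p_g+\sigma\vartheta_g/y).
\]
The function $J$ is a polynomial in $(\sigma,\theta,\vartheta,1/y)$, and equals $\prod_fw_f$ at $\sigma=0$. Therefore,
\[
2\log R=(F-1)\log\sigma+\sum_f\log\vartheta_f+\Psi(\sigma,\theta,\vartheta),
\]
where $\Psi$ is smooth on the closed simplices for small $|\sigma|$, and is constant at $\sigma=0$. The Hessian of $\sum_f\log\vartheta_f$ is at most $-I$, so $\log R$ is strictly concave in $\vartheta$ for small $\sigma$.

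Stationarity at $\vartheta=\theta$, that is, at $p=w$, is a system of $F-1$ equations in $\theta$. At $\sigma=0$ it is solved by $\theta=\bar w$, with nonsingular Jacobian. The implicit function theorem gives a solution $\theta(\sigma)$ for small $\sigma$, and $w$ is then the global maximizer. The maximum is positive, continuous in $\sigma$, and tends to zero as $\sigma\to0$. It therefore takes every small enough value $\alpha$.

\emph{Step 5: levels above $\alpha^*$.} Let $w=\bar w$ and $F\ge4$. A solution of \eqref{eq:criterion} is unique by Proposition~\ref{prop:criterion}(b). It is thus invariant to permutations, and equals $\rho_F\mathbf 1$. As $F\to\infty$, $\rho_F\to z_{1-\alpha/2}^2<3$. Lemma~\ref{lem:local}(c) then gives $R''>0$ at $\bar w$ for large $F$, so $\bar w$ is not a maximizer. No solution exists, and Proposition~\ref{prop:criterion}(b) gives the strict improvement.
\end{proof}

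\subsubsection{Explicit bounds}\label{app:explicit}

\begin{proof}[\normalfont\bfseries Proof of Proposition~\ref{prop:explicit}]
The interval $C_{\mathrm{IM}}$ is valid by \citet{BS}. For the lower bound, apply \eqref{eq:student} with $P$ the projection on the span of the $F$ vectors $\widetilde{\mathbf x}_f$, each extended by zeros. Here $\nu=F-1$ and $s_0=1$.

Under independence, the sum of squared deviations of the $\widehat\beta_f$ from their unweighted mean is distributed as $\sum_{i=1}^{F-1}\lambda_i\zeta_i^2$, where the $\lambda_i$ have average $\bar\lambda=F^{-1}\sum_f1/w_f$. Its expected square root is symmetric and concave in $\lambda$, so it is largest when all $\lambda_i=\bar\lambda$. This gives $L(C_{\mathrm{IM}})\le F^{-1}(\sum_f1/w_f)^{1/2}L_{F-1}$. Kantorovich's inequality, $(\sum_fw_f)(\sum_f1/w_f)\le F^2(1+K)^2/(4K)$, yields the stated bound.

For $F=2$, let $v=(1+t_1^2)/(2w_1w_2)$, which exceeds both $1/w_f$ because $t_1>1$. Set $\Sigma_f=I+(vw_f-1)\widetilde{\mathbf x}_f\widetilde{\mathbf x}_f'/w_f$. Then
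\[
C_{\Sigma,0}=\big\{b:(\widehat\beta_1-b)^2+(\widehat\beta_2-b)^2\le vw_1w_2(\widehat\beta_1-\widehat\beta_2)^2\big\}.
\]
Its endpoints are $(\widehat\beta_1+\widehat\beta_2)/2\pm t_1|\widehat\beta_1-\widehat\beta_2|/2$, so it equals $C_{\mathrm{IM}}$. Both estimators have variance $v$ under $\Sigma$, so its coverage there is exactly $1-\alpha$. Proposition~\ref{prop:bound} completes the proof.
\end{proof}

\end{document}
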